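\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lin}{\multimap}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\N}{\mathbb{N}}

\title{Linearization via Polarized Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Dal Lago and Olimpieri on the \emph{structural resource
$\lambda$-calculus} asserts that its reduction is strongly normalizing and
confluent. With the rules as printed, the first assertion is false: we exhibit
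a cycle of length two. We correct one rule, without changing the redexes or the
normal forms, and give a short proof of both assertions for the corrected
calculus. A single natural number decreases at every step, and a normal form is
determined by the $\lambda$-term it denotes. The same tools show that the
uncorrected calculus is confluent, and that each of its reduction sequences
contains finitely many linear steps.
\end{abstract}

\section{Introduction}

Linear logic~\cite{Girard} separates the use of an argument from its copying and
erasure. One can therefore try to \emph{linearize} a program, making all the
copies it needs before running it. Kfoury's expansion~\cite{Kfoury} and the
Taylor expansion~\cite{ER} are two ways of doing so, and both are infinitary.
Dal Lago and Olimpieri~\cite{DLO} proposed a finitary one. In their structural
resource $\lambda$-calculus, each abstraction carries a morphism describing the
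structural rules applied to its variables. \emph{Exponential} reduction
eliminates these morphisms, \emph{linear} reduction performs substitution, and
the union of the two is called \emph{structural} reduction.

The main result of~\cite{DLO}, Theorems~4 and~5 there, is that structural
reduction is strongly normalizing and confluent. The argument goes through
reducibility for exponential steps, a size measure for linear steps, a
commutation theorem up to isomorphism of terms, and an analysis of local
confluence. Every stage has to follow the changes that reduction causes in types
and contexts. Is there a more direct route?

There is, but the statement must first be corrected. With the rules
of~\cite{DLO}, the representation of the simply typed term
$\lambda x.x(\lambda y.zyy)$ has \emph{no normal form}, so termination cannot be
proved as printed. The exponential rule splits a morphism in two, executing one
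factor and passing the other to the context. We replace this splitting by a
\emph{polarized} one, borrowed from game semantics, and change nothing else.

For the corrected calculus we prove the whole statement: strong normalization
(Theorem~\ref{th:sn}) and confluence with equality of labels
(Theorem~\ref{th:cr}), for all typed terms and arbitrary nested contractions,
weakenings and permutations. Each proof consists of one interpretation of terms.
We need no reducibility, no commutation of the two reductions and no local
confluence. The only result we import is the Church--Rosser theorem. In
particular, we do not assume that any typed $\lambda$-calculus normalizes.
Finally, Theorem~\ref{th:orig} proves confluence for the uncorrected rule too.

\section{A Bird's Eye View on a Cycle and Its Repair}\label{sec:bird}

In this section we use the notation of~\cite{DLO}, whose rules are recalled in
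the appendix. A step from $\gamma\vdash s:a$ to $\gamma'\vdash s':a'$ has a label
$\theta;f$, where $\theta:\gamma\to\gamma'$ and $f:a'\to a$. Let
$c:\seq{o}\to\seq{o,o}$ be the contraction, and consider
\[
t=\lambda y^{c}.z\seq{y}\seq{y}\;:\;a=\seq{o}\lin o,
\qquad
t'=\lambda y^{\id}.z\seq{y}\seq{y}\;:\;a'=\seq{o,o}\lin o .
\]
Put $p=(c\lin o):a'\to a$. The exponential rule gives $t\Rightarrow_{\id;p}t'$,
and the covariant action gives $[p]t'=t$. If $t$ is the argument of a variable
$x$, this step changes the type of $x$ along
\[
n=(\seq{\id;p}\lin o):(\seq{a}\lin o)\to(\seq{a'}\lin o).
\]
Under a binder for $x$, the change is recorded in the annotation:
\begin{equation}\label{eq:go}
\lambda x^{\id}.x\seq{t}\;\Rightarrow\;\lambda x^{\seq{\id;n}}.x\seq{t'} .
\end{equation}
This annotation is not an identity, so the exponential rule applies to it. By the
definition of the contravariant action,
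\begin{equation}\label{eq:back}
\lambda x^{\seq{\id;n}}.x\seq{t'}\;\Rightarrow\;
\lambda x^{\id}.(x\seq{t'})\{\seq{\id;n}\}
=\lambda x^{\id}.x\seq{[p]t'}
=\lambda x^{\id}.x\seq{t}.
\end{equation}
We are back at the same term, with the same type and context. Each of the two
terms has exactly one redex, so no strategy escapes the cycle.

\begin{remark}
The steps above are instances of Figures~5, 6 and~8 of~\cite{DLO}. The proof of
saturation given there infers that an abstraction is strongly normalizing from
the fact that its body is, and this fails for $\lambda x^{\id}.x\seq{t}$.
Forbidding reduction in the arguments of a variable would not save the theorem.
If $r$ has type $o$ and reduces to $r'\neq r$, then
$(\lambda x^{\id}.z\seq{x})\seq{r}$ would have the two normal forms $z\seq{r}$
and $z\seq{r'}$.
\end{remark}

In~\eqref{eq:go}, an argument announces to $x$ that it needs two copies of its
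input. This request is meant for whichever term will replace $x$, but
\eqref{eq:back} returns it to the sender. In general, a morphism attached to an
occurrence of a variable holds requests travelling in both directions. Its
\emph{positive} part is addressed to the arguments of the occurrence, while its
\emph{negative} part comes from them. The corrected rule executes the positive
part and passes the negative part on. Every request then travels in a fixed
direction, and our measure will record its progress.

\section{Some Preliminaries}

Labels compose along reduction sequences: $\theta;f$ followed by $\theta';f'$
gives $\theta'\theta;ff'$. As in~\cite{DLO}, \emph{confluence} means labelled
confluence: any two finite sequences from the same typed term can be extended so
that they reach the same typed term \emph{with the same composite label}.

The Church--Rosser theorem~\cite[\S3.3]{Bar} says that $\beta\eta$-convertible
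untyped $\lambda$-terms have a common $\beta\eta$-reduct. Hence, for variables
$x$ and $y$,
\begin{equation}\label{eq:CR}
xM_1\cdots M_k=_{\beta\eta}yN_1\cdots N_l
\quad\text{implies}\quad x=y,\ k=l,\text{ and }M_i=_{\beta\eta}N_i\text{ for all }i.
\end{equation}

\section{Types, Morphisms and Polarities}

Reduction in~\cite{DLO} is defined on $\eta$-long forms. A \emph{type} is thus
an expression $a=(\vec a_1\cdots\vec a_r)\lin o$, where each $\vec a_k$ is a
finite, possibly empty, list of types. The case $r=0$ is the type $o$. A
\emph{slot} of $a$ is a pair $i=(k,j)$ designating the $j$-th entry of
$\vec a_k$. We write $I_a$ for the set of slots and $a_i$ for the type in slot~$i$.

A \emph{morphism} $f=(\alpha;f_i):a\to b$, between types with the same $r$,
consists of an \emph{index map} $\alpha:I_a\to I_b$ preserving the first
coordinate, and of \emph{components} $f_i:b_{\alpha(i)}\to a_i$ for $i\in I_a$.
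(In~\cite{DLO} these data form a sequence $\bar f$ of list morphisms, and $f$ is
written $\bar f\lin o$.) Identities are $(\id;\id)$, and the composite with
$g=(\beta;g_j):b\to c$ is
\[
gf=(\beta\alpha;\,f_i\,g_{\alpha(i)}).
\]
Writing $\alpha=\id$ always includes $I_a=I_b$. A morphism is \emph{ground} if
its components are identities. It is a \emph{permutation} if moreover $\alpha$
is bijective.

\begin{definition}[Polarities]
A morphism $f=(\alpha;f_i):a\to b$ is \emph{positive} if all the $f_i$ are
negative. It is \emph{negative} if $\alpha=\id$ and all the $f_i$ are positive.
We define $f^-:a\to c$ and $f^+:c\to b$ recursively by
\[
f^-=(\id;f_i^+),\qquad f^+=(\alpha;f_i^-),
\]
where $c$ is obtained from $a$ by replacing each $a_i$ with the source of $f_i^+$.
\end{definition}

The following facts are immediate by induction. Both classes contain the
identities and are closed under composition; in particular, ground morphisms are
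positive. The morphism $f^+$ is positive, $f^-$ is negative, and
$f^+f^-=(\alpha;f_i^+f_i^-)=f$. If $f$ is positive then $f^+=f$ and $f^-=\id$,
and symmetrically if $f$ is negative.

\section{Resource Terms with Coercions}

The annotation of a binder assigns a slot and a morphism to each occurrence of
the bound variables. We write this information \emph{on the occurrences}, using
one variable per slot. This change of notation will make labels unnecessary.

\begin{definition}[Terms]
Each variable has a fixed type. \emph{Heads}, \emph{abstractions} and
\emph{terms} are given, up to renaming of bound variables, by
\[
h::=x^f\mid v,\qquad v,w::=\lambda\bar x.e,\qquad e::=h\,\bar w .
\]
If $x:a$ and $f:a\to b$, then $x^f:b$, and $f$ is the \emph{coercion} of this
occurrence. If $\bar x=(x_i)_{i\in I_a}$ with $x_i:a_i$, then
$\lambda\bar x.e:a$. In $h\,\bar w$ with $h:a$, we require
$\bar w=(w_i)_{i\in I_a}$ with $w_i:a_i$. A \emph{$\beta$-redex} is a term whose
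head is an abstraction.
\end{definition}

For uniformity, an argument of type $o$ is written $\lambda().e$. We use
substitution $e[\bar h/\bar x]$ only when all occurrences of $\bar x$ in $e$ have
identity coercions. It replaces $x_i^{\id}$ by $h_i$, avoiding capture.

\paragraph{Actions of morphisms.}
The heads $x^{\id}$ are called \emph{plain}. So is $\lambda\bar x.e$ when each
$x_i$ occurs exactly once, with identity coercion, and for each $k$ the variables
$x_{(k,1)},x_{(k,2)},\dots$ occur in this order from left to right. A morphism
$f=(\alpha;f_i):a\to b$ acts on plain heads of type $a$ by
\[
f\cdot x^{\id}=x^f,\qquad
f\cdot\lambda\bar x.e=\lambda\bar y.\,e[\,y_{\alpha(i)}^{f_i}/x_i\,]_{i\in I_a}.
\]
\emph{Every head is $f\cdot h$ for a unique $f$ and a unique plain $h$.} For an
abstraction, $f$ is read off by listing from left to right, for each $k$, the
occurrences of its variables with first coordinate $k$. We call $f$ the
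\emph{annotation} of the head. The action extends to all heads, and to tuples of
arguments, by
\[
g\cdot(f\cdot h)=(gf)\cdot h,\qquad
\bar w\cdot f=(f_i\cdot w_{\alpha(i)})_{i\in I_a}.
\]
Acting on an abstraction changes only the names and coercions of its own
variables. Acting on a tuple can also copy, erase and permute arguments.

\section{The Rewrite Relations}

\subsection{Structural Reduction}

Reduction steps are assembled from three \emph{moves}, which may be made anywhere
inside a term:
\begin{align}
(f\cdot h)\,\bar w&\mv(f^-\cdot h)\,(\bar w\cdot f^+)
 &&h\text{ plain},\ f^+\ne\id;\tag{P}\\
h\,(\dots,p\cdot v,\dots)&\mv(p^\sharp\cdot h)\,(\dots,v,\dots)
 &&v\text{ plain},\ p\neq\id\text{ positive};\tag{N}\\
(\lambda\bar x.e)\,\bar w&\mv e[\bar w/\bar x]
 &&\lambda\bar x.e\text{ annotated by a permutation}.\tag{L}
\end{align}
Here $p^\sharp=(\id;\id,\dots,p,\dots,\id)$ has $p$ in the slot of $v$. It is
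negative, and $(\dots,p\cdot v,\dots)=(\dots,v,\dots)\cdot p^\sharp$. So (P)
sends a positive morphism from a head to its arguments, and (N) sends a negative
one the other way.

\begin{definition}[Structural Reduction]\label{def:red}
A \emph{linear step} is a move (L), followed by the moves
$(\lambda().e)()\mv e$ at the $\beta$-redexes with head of type $o$ that it
creates. An \emph{exponential step} at a non-plain abstraction $\lambda\bar x.e$
has two phases.
\begin{enumerate}
\item Replace $e$ by $e^\downarrow$, where $(-)^\downarrow$ commutes with all
constructors, except that at the variables $\bar x$
\begin{equation}\label{eq:new}
(x_i^f\,\bar w)^\downarrow=x_i^{f^-}(\bar w^\downarrow\cdot f^+).
\end{equation}
\item The coercions of $\bar x$ are now negative, so the annotation of
$\lambda\bar x.e^\downarrow$ is positive. Unless it is an identity, remove it by
(P) if the abstraction is in head position, and by (N) if it is an argument.
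\end{enumerate}
\end{definition}

This is the \emph{corrected} reduction. The \emph{original} one has, in place
of~\eqref{eq:new},
\begin{equation}\label{eq:old}
(x_i^f\,\bar w)^\downarrow=x_i^{\id}(\bar w^\downarrow\cdot f).
\end{equation}
The two have the same redexes, hence the same normal forms: the terms without
$\beta$-redexes in which every abstraction is plain. The two steps coincide when
the coercions of $\bar x$ are positive, for instance when the annotation is
ground.

\begin{example}
Step~\eqref{eq:go} is the move
$x^{\id}\seq{p\cdot t'}\mv x^{p^\sharp}\seq{t'}$. Clause~\eqref{eq:old} undoes
it. Clause~\eqref{eq:new} does not, because $(p^\sharp)^+=\id$, and the second
phase hands $p^\sharp$ to the context of $\lambda x$.
\end{example}

Labels are recovered from the coercions of free variables. Let
$\gamma\vdash s:a$ be a typed term in the notation of~\cite{DLO}, and let
$\theta:\delta\to\gamma$ and $f:a\to b$. Write $s^\theta$ for the result of
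distributing the annotations of $s$ over its bound occurrences and $\theta$ over
its free ones. With a fixed fresh variable $k:\seq{b}\lin o$, put
\[
E(\theta,s,f)=k^{(\id;f)}\seq{s^\theta}.
\]

\begin{proposition}[Change of Notation]\label{prop:dict}
For fixed $\delta$ and $b$, the map $E$ is injective. For either version of the
exponential rule, the steps from $E(\theta,s,f)$ are exactly those to the terms
$E(\theta'\theta,s',ff')$ with $s\to_{\theta';f'}s'$.
\end{proposition}

This is a comparison of definitions, carried out in the appendix. Termination
and labelled confluence from $s$ thus amount to termination and ordinary
confluence from $E(\id,s,\id)$, a term whose free occurrences all have identity
coercions.

\subsection{Termination}

We interpret types by monotone functionals, following Gandy~\cite{Gandy}. Call a
function of several arguments \emph{increasing} if it preserves both $\le$ and
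$<$ in each argument. Let $D_a$ be the set of increasing functions
$\prod_{i\in I_a}D_{a_i}\to\N$, where $d\le d'$ and $d<d'$ mean that the
inequality holds at \emph{every} point. In particular $D_o=\N$.

By induction $D_a$ is nonempty, as it contains $\bar u\mapsto\sum_i\min u_i$.
The pointwise minimum $\bot_a$ of all its elements is again increasing. Indeed,
let $\bar u\le\bar u'$ and let $d$ attain the minimum at $\bar u'$. Then
$\bot_a(\bar u)\le d(\bar u)\le d(\bar u')=\bot_a(\bar u')$, and the middle
inequality is strict if some $u_i<u'_i$.

\paragraph{Morphisms.}
For $f=(\alpha;f_i):a\to b$, define $\sem f:D_a\to D_b$ by
\[
(\sem f d)(\bar u)=d(\bar u\cdot f)+\kappa_f(\bar u),\qquad
\bar u\cdot f=(\sem{f_i}u_{\alpha(i)})_{i\in I_a},\qquad
\kappa_f=\begin{cases}0&\text{if }\alpha=\id,\\ \bot_b+1&\text{otherwise.}\end{cases}
\]
We call $\kappa_f$ the \emph{penalty} of $f$. By induction, $\sem f d$ is
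increasing: strictness comes from the first summand if $\alpha=\id$, and from
the penalty otherwise. The map $\sem f$ is itself increasing.

\begin{lemma}\label{lem:lax}
We have $\sem{\id}d=d$, $\ \sem fd=\sem{f^+}\sem{f^-}d$ and
$\sem{gf}d\le\sem g\sem fd$.
\end{lemma}
\begin{proof}
By induction on morphisms. The first claim is clear. Since $\kappa_{f^-}=0$ and
$\kappa_{f^+}=\kappa_f$, the second follows from
\[
(\sem{f^+}\sem{f^-}d)(\bar u)
=d\big((\sem{f_i^+}\sem{f_i^-}u_{\alpha(i)})_i\big)+\kappa_f(\bar u).
\]
For the third, let $g=(\beta;g_j):b\to c$. The induction hypothesis gives
$\bar u\cdot(gf)\le(\bar u\cdot g)\cdot f$, so it remains to check that
$\kappa_{gf}(\bar u)\le\kappa_f(\bar u\cdot g)+\kappa_g(\bar u)$. This is clear
if $\beta\ne\id$ or $\alpha=\beta=\id$. If $\beta=\id$ and $\alpha\neq\id$, the
function $\bar u\mapsto\bot_b(\bar u\cdot g)$ belongs to $D_c$, so it is at least
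$\bot_c$, as required.
\end{proof}

To detect the direction in which a morphism travels, we make it cross an
operator that doubles values at every level. Define $T:D_a\to D_a$ by
\[
(Td)(\bar u)=2\,d(T\bar u),
\]
where $T\bar u=(Tu_i)_i$. By induction, $T$ is well defined and increasing, and
$Td\ge d$.

\begin{lemma}[Polarity]\label{lem:pol}
If $f$ is positive, then $\sem fTd\le T\sem fd$. If $f$ is negative, then
$T\sem fd\le\sem fTd$. Both inequalities are strict when $f\ne\id$.
\end{lemma}
\begin{proof}
By simultaneous induction on $f=(\alpha;f_i)$, comparing
\begin{align*}
(T\sem fd)(\bar u)&=2\,d\big((\sem{f_i}Tu_{\alpha(i)})_i\big)+2\kappa_f(T\bar u),\\
(\sem fTd)(\bar u)&=2\,d\big((T\sem{f_i}u_{\alpha(i)})_i\big)+\kappa_f(\bar u).
\end{align*}
If $f$ is positive, the $f_i$ are negative, so each summand of the first line is
at least the one below it. The left comparison is strict if some $f_i\ne\id$, and
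the right one is strict if $\alpha\ne\id$. If $f$ is negative, the penalties
vanish and the $f_i$ are positive. The second line is then at least the first,
strictly so if some $f_i\ne\id$.
\end{proof}

\paragraph{Terms.}
Let $\rho$ assign an element of $D_a$ to each variable of type $a$. We set
\begin{align*}
\sem{x^f}_\rho&=\sem f\rho(x),\\
\sem{h\,\bar w}_\rho&=(T\sem h_\rho)(\sem{\bar w}_\rho),\\
\sem{\lambda\bar x.e}_\rho(\bar u)&=\big(\sem e_{\rho[\bar u/\bar x]}+1\big)^2+\kappa_f(\bar u),
\quad\text{where $f$ is the annotation of }\lambda\bar x.e .
\end{align*}
A simultaneous induction shows that heads of type $a$ denote elements of $D_a$,
and that each denotation is increasing in $\rho(x)$ for every $x$ occurring free.
The only point to note is that an abstraction is strictly monotone in each $u_i$.
If its annotation has index map $\id$, this holds because $x_i$ occurs in $e$.
Otherwise it holds because of the penalty.

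Substitution does not alter the annotations of the abstractions it crosses, and
$\sem{x^{\id}}_\rho=\rho(x)$. Hence, by induction on $e$,
\begin{equation}\label{eq:sub}
\sem{e[\bar h/\bar x]}_\rho=\sem e_{\rho[\sem{\bar h}_\rho/\bar x]} .
\end{equation}
From now on we omit $\rho$ when it is fixed. Equation~\eqref{eq:sub} gives the
first formula below, and Lemma~\ref{lem:lax} then gives the other two:
\begin{equation}\label{eq:act}
\sem{f\cdot h}=\sem f\sem h\ \ (h\text{ plain}),\qquad
\sem{f\cdot h}\le\sem f\sem h\ \ (\text{any }h),\qquad
\sem{\bar w\cdot f}\le\sem{\bar w}\cdot f .
\end{equation}

\begin{lemma}\label{lem:dec}
If $e\mv e'$, then $\sem e_\rho>\sem{e'}_\rho$ for every $\rho$.
\end{lemma}
\begin{proof}
We first consider moves at the root. For (P), let $d=\sem{f^-\cdot h}$, so that
$\sem{f\cdot h}=\sem{f^+}d$ by~\eqref{eq:act} and Lemma~\ref{lem:lax}. By
Lemma~\ref{lem:pol} and~\eqref{eq:act},
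\[
\sem e=(T\sem{f^+}d)(\sem{\bar w})>(\sem{f^+}Td)(\sem{\bar w})
\ge(Td)(\sem{\bar w}\cdot f^+)\ge\sem{e'} .
\]
For (N), let $n=p^\sharp$ and let $\bar u$ be the denotation of
$(\dots,v,\dots)$. Since $v$ is plain, $(\dots,p\cdot v,\dots)$ denotes
$\bar u\cdot n$. As $\kappa_n=0$, Lemma~\ref{lem:pol} and~\eqref{eq:act} give
\[
\sem e=(T\sem h)(\bar u\cdot n)=(\sem nT\sem h)(\bar u)
>(T\sem n\sem h)(\bar u)\ge\sem{e'} .
\]
For (L), the inequality $Td\ge d$ and~\eqref{eq:sub} give
$\sem e\ge(\sem{e'}+1)^2>\sem{e'}$.

It remains to show that a strict decrease, valid for all $\rho$, passes through
contexts. It passes through applications because $T$ and $T\sem h$ are
increasing. Consider an abstraction $\lambda\bar x.e_0:a$, and suppose that at
$\bar u$ the value of its body drops from $m$ to $m'<m$. The square then drops by
at least $2m+1>m+1$. The penalty can grow only if the index map was $\id$, and it
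then grows by at most $\bot_a(\bar u)+1$. But in that case every $x_i$ occurs in
$e_0$, so $\bar u\mapsto\sem{e_0}_{\rho[\bar u/\bar x]}$ belongs to $D_a$, whence
$\bot_a(\bar u)\le m$. The value of the abstraction therefore drops.
\end{proof}

\begin{theorem}\label{th:sn}
Corrected structural reduction is strongly normalizing.
\end{theorem}
\begin{proof}
Each use of~\eqref{eq:new} is a move (P), or changes nothing. So every step is a
sequence of moves. This sequence is nonempty, since an exponential step turns a
non-plain abstraction into a plain one. By Lemma~\ref{lem:dec}, a reduction
sequence from $e$ has at most $\sem e_\rho$ steps, where $\rho(x)=\bot_a$ for
$x:a$.
\end{proof}

\subsection{Confluence}

We now read morphisms and terms as untyped $\lambda$-terms, ordering slots
lexicographically:
\[
(\alpha;f_i)^\circ=\lambda z.\lambda\bar y.\,z\,(f_i^\circ\,y_{\alpha(i)})_{i},\qquad
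(x^f)^\circ=f^\circ x,\qquad
(\lambda\bar x.e)^\circ=\lambda\bar x.e^\circ,\qquad
(h\,\bar w)^\circ=h^\circ\,\bar w^\circ .
\]
Induction on morphisms gives $\id^\circ z=_{\beta\eta}z$ and
$(gf)^\circ z=_{\beta\eta}g^\circ(f^\circ z)$. By the former, the translation
commutes with substitution up to $\beta\eta$, so
$(f\cdot h)^\circ=_{\beta\eta}f^\circ h^\circ$ for plain $h$. By the latter, this
extends to every $h$. Unfolding $f^\circ$, we obtain
\begin{equation}\label{eq:slide}
((f\cdot h)\,\bar w)^\circ=_{\beta\eta}(h\,(\bar w\cdot f))^\circ .
\end{equation}
Moves (P) and (N) are instances of~\eqref{eq:slide}, for $f^+$ and $p^\sharp$
respectively, and (L) is a $\beta$-conversion. Hence \emph{reduction preserves
the $\beta\eta$-class of $e^\circ$}.

\begin{lemma}\label{lem:uniq}
Let $e,e'$ be normal forms whose free occurrences have negative coercions. If
$e^\circ=_{\beta\eta}e'^\circ$, then $e=e'$.
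\end{lemma}
\begin{proof}
By induction on the number of applications in $e$. Write
$e=x^{(\id;p_i)}\bar v$ and $e'=z^{(\id;p'_i)}\bar v'$, where the $p_i,p'_i$ are
positive and the $v_i,v'_i$ are plain. By~\eqref{eq:slide} and~\eqref{eq:CR}, we
have $x=z$ and $(p_i\cdot v_i)^\circ=_{\beta\eta}(p'_i\cdot v'_i)^\circ$ for
all $i$.

If $x:a$, both these abstractions have type $a_i$. We can thus write them as
$\lambda\bar y.e_i$ and $\lambda\bar y.e'_i$, and then
$e_i^\circ=_{\beta\eta}(e'_i)^\circ$. The term $e_i$ is the body of $v_i$, with
the variables of $v_i$ renamed and coerced by the components of $p_i$. These are
negative, so $e_i$ satisfies the hypotheses of the lemma, and so does $e'_i$. By
induction $e_i=e'_i$, that is, $p_i\cdot v_i=p'_i\cdot v'_i$. A head determines
its annotation and its plain part, so $p_i=p'_i$ and $v_i=v'_i$.
\end{proof}

\begin{theorem}\label{th:cr}
Corrected structural reduction is confluent.
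\end{theorem}
\begin{proof}
A step changes the coercion of a free occurrence only by composing it with some
$p^\sharp$. So in every reduct of $E(\id,s,\id)$, the free occurrences have
negative coercions. Any two such reducts have normal forms by
Theorem~\ref{th:sn}, and these coincide by Lemma~\ref{lem:uniq}. By
Proposition~\ref{prop:dict}, the corresponding typed terms and composite labels
coincide.
\end{proof}

\section{On the Original Rule}

The cycle of Section~\ref{sec:bird} contains no linear step and does not
contradict confluence. Both facts are general.

\begin{theorem}\label{th:orig}
With the original rule~\eqref{eq:old}, every reduction sequence contains finitely
many linear steps, and structural reduction is confluent.
\end{theorem}

The proof, given in the appendix, reuses the two interpretations. For the first
claim we drop $T$ from the measure. For the second, we replace normal forms by
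terms that are always reachable and still satisfy Lemma~\ref{lem:uniq}.

\section{Related Work}

The calculus and the statements we prove are due to Dal Lago and
Olimpieri~\cite{DLO}. Our comments concern the arXiv text cited below, and we
know of no other proof or correction of its main theorem. Actions of morphisms
on resource terms go back to Tsukada, Asada and Ong~\cite{TAO}. Morphisms
attached to variables appear in Olimpieri's intersection type
distributors~\cite{Oli}.

The factorization into positive and negative parts is not ours. Polarized
symmetries originate with Melli\`es~\cite{Mel}, and Clairambault and
Forest~\cite{CF} study their factorization in quantitative semantics. The closest
work is Clairambault's qualitative collapse of concurrent games~\cite{Cla}. It
polarizes contractions and weakenings, and shows that synchronizing two innocent
strategies up to such maps is a problem with a unique solution. Our correction
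brings this discipline to the rewrite rule, although we use none of these results.

Proving termination by increasing functionals is Gandy's method~\cite{Gandy},
extended to higher-order rewriting by van de Pol and Schwichtenberg~\cite{PS}.
What we add is the penalty and Lemma~\ref{lem:pol}, which make the interpretation
sensitive to steps that perform no substitution. A more syntactic measure, for
$\beta$-reduction with idempotent intersection types, is given by Barenbaum,
Ronchi Della Rocca and Sottile~\cite{BRS}. Reading subtyping derivations as
$\lambda$-terms is the coercion semantics of~\cite{BCGS}, and deriving confluence
from an invariant that separates normal forms is a standard technique.

\section{Conclusion}

Once the exponential rule respects polarities, structural reduction consists of
three local moves. Each of them lowers a natural number and preserves a
$\beta\eta$-class, and this yields termination and confluence. We have not
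treated confluence of exponential reduction taken alone, nor revisited the
applications in~\cite{DLO}. Since our measure is computed through higher-order
functionals, the question raised there of a purely combinatorial termination
proof remains of interest for the corrected rule.

\appendix
\section*{Appendix}

\subsection*{The Labelled Rules}

The $\eta$-long terms of~\cite{DLO} are $x\bar q$, $\lambda\bar x^{\bar f}.s$ and
$(\lambda\bar x^{\bar f}.s)\bar q$, where $\bar q$ is a sequence of \emph{bags},
that is, of lists of terms. In $\gamma\vdash s:a$, the list $\gamma(x)$ gives the
types of the free occurrences of $x$ from left to right. A list morphism
\[
\seq{\alpha;f_1,\dots,f_m}:\seq{b_1,\dots,b_l}\to\seq{a_1,\dots,a_m}
\]
has $\alpha:\{1,\dots,m\}\to\{1,\dots,l\}$ and $f_i:b_{\alpha(i)}\to a_i$.
Annotations and context morphisms consist of one list morphism per variable. The
target of an annotation lists the types of the occurrences it binds.

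The covariant action $[-]$ and the contravariant action $\{-\}$ are given by
\begin{gather*}
[\bar f\lin o]\,\lambda\bar x^{\bar g}.s=\lambda\bar x^{\bar g\bar f}.s,\qquad
[\seq{\alpha;f_1,\dots,f_m}]\seq{t_1,\dots,t_l}
=\seq{[f_1]t_{\alpha(1)},\dots,[f_m]t_{\alpha(m)}},\\
(x\bar q)\{\theta\}=x\,[\bar f](\bar q\{\theta\}),
\quad\text{where $\bar f\lin o$ is the component of $\theta$ at this occurrence of $x$.}
\end{gather*}
The former acts bag by bag on sequences, and only retypes a variable. The latter
commutes with the other constructors. Linear substitution $s\{\bar q/\bar x\}$
replaces the occurrences of each variable, in order, by the elements of the
corresponding bag. These three operations come with ground context morphisms,
written $\mu$, $\nu$ and $\sigma$, whose index maps send each occurrence in the
result to the occurrence it is a copy of. When an operation crosses a binder, the
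relevant part of this morphism is composed with the annotation.

The basic steps are, for $\bar f\neq\id$ and $\tau$ a permutation,
\[
\lambda\bar x^{\bar f}.s\Rightarrow_{\nu;\,(\nu_{\bar x}\bar f_2)\lin o}
\lambda\bar x^{\id}.s\{\id,\bar f_1\},
\qquad
(\lambda\bar x^{\tau}.s)\bar q\Rrightarrow_{\sigma;\id}s\{[\tau]\bar q/\bar x\}.
\]
Here $(\nu,\nu_{\bar x})$ accompanies $s\{\id,\bar f_1\}$, and
$\bar f=\seq{\alpha;f_i}$ is factored as $\bar f_1\bar f_2$, where
\[
\begin{array}{lll}
\bar f_1=\seq{\id;f_i},&\bar f_2=\seq{\alpha;\id}&\text{in the original rule,}\\[2pt]
\bar f_1=\seq{\id;f_i^+},&\bar f_2=\seq{\alpha;f_i^-}&\text{in the corrected rule.}
\end{array}
\]
The contextual rules are
\[
\frac{s\to_{\theta,\bar f;\id}s'}
{\lambda\bar x^{\bar g}.s\to_{\theta;\id}\lambda\bar x^{\bar f\bar g}.s'}
\qquad
\frac{s\to_{\theta;\bar f\lin o}s'}
{s\bar q\to_{\theta\otimes\mu;\id}s'\,[\bar f]\bar q}
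\qquad
\frac{\bar q\to_{\theta;\bar f}\bar q'}
{s\bar q\to_{\chi\otimes\theta;\id}([\bar f\lin o]s)\,\bar q'}
\]
where $\otimes$ concatenates lists variable by variable. In the last rule, $\chi$
is the identity if $s$ is an abstraction, and is $\seq{\id;\bar f\lin o}$ if $s$
is a variable. A step of $\bar q$ is a step of one of its terms, with the label
extended by identities.\footnote{The bag rule displayed in~\cite{DLO} has a
premise for every element. We read it as an ordinary contextual rule, since
otherwise the empty bag would reduce to itself. Letting several elements reduce
at once only groups steps together. The cycle of Section~\ref{sec:bird} reduces
inside a singleton bag and does not depend on this reading.}

\begin{proof}[Proof of Proposition~\ref{prop:dict}]
Suppose that the list morphism for $x$, in an annotation or in $\theta$, is
$\seq{\alpha;f_1,\dots,f_m}$, with source $\seq{b_1,\dots,b_l}$. Then $s^\theta$
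uses variables $x_1:b_1,\dots,x_l:b_l$, and the $i$-th occurrence of $x$ becomes
$x_{\alpha(i)}^{f_i}$. Arguments of type $o$ are wrapped in $\lambda()$. All these
list morphisms can be read back from the occurrences, and $f$ can be read from the
coercion of $k$. So $E$ is injective.

Composing with $\mu$, $\nu$ or $\sigma$ says precisely that each copy of an
occurrence keeps its variable and its coercion. Let us write $\theta$ also for its
restrictions to subterms. Comparing the defining clauses, we get in turn, for an
abstraction $t$, a sequence $\bar q$ and a body $s$,
\begin{align*}
([g]t)^\theta&=g\cdot t^\theta, &
([\bar g]\bar q)^{\mu\theta}&=\bar q^{\,\theta}\cdot(\bar g\lin o),\\
(s\{\id,\bar f_1\})^{\nu\theta,\;\nu_{\bar x}\bar f_2}&=(s^{\theta,\bar f})^\downarrow, &
(s\{[\tau]\bar q/\bar x\})^{\sigma\theta}&=s^{\theta,\tau}[\bar q^{\,\theta}/\bar x].
\end{align*}
The last two are by induction on $s$. In the third, the two factorizations of
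$\bar f$ give clauses~\eqref{eq:old} and~\eqref{eq:new}. In the fourth, subterms
$(\lambda().e)()$ on the right are simplified to $e$.

The fourth equation identifies the linear steps. By the third, the basic
exponential step performs the first phase of Definition~\ref{def:red}, obtaining
some $p\cdot v$ with $v$ plain, and returns $v$ with type label $p$. If the
abstraction is in head position, the second contextual rule lets $p$ act on the
arguments, which is (P). If it is an argument, the third rule lets $p^\sharp$ act
on the head, through $\chi$ when the head is a variable, which is (N). If it is
the whole of $s$, then (N) changes the coercion of $k$ from $(\id;f)$ to
$p^\sharp(\id;f)=(\id;fp)$. All further enclosing rules receive an identity type
label. They only record the new decorations of the occurrences, in the annotations
for bound ones and in $\theta'$ for free ones.

Finally, an annotation differs from the identity exactly when its abstraction is
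not plain. So both notations have the same redexes, and every step from
$E(\theta,s,f)$ arises in this way.
\end{proof}

\subsection*{The Original Reduction}

\begin{proof}[Proof of Theorem~\ref{th:orig}]
An original step is a sequence of moves (L), moves (N) with $p$ ground, and moves
\begin{equation}
(f\cdot h)\,\bar w\mv h\,(\bar w\cdot f)\qquad(h\text{ plain}).\tag{P$'$}
\end{equation}
By~\eqref{eq:slide}, it preserves the $\beta\eta$-class of $e^\circ$.

\emph{Linear steps.} Interpret terms as before, with $T$ replaced by the identity.
Formulas~\eqref{eq:sub} and~\eqref{eq:act} still hold. At the root, (L) strictly
lowers the value, (N) does not raise it, and (P$'$) lowers it by at least
$\kappa_f(\sem{\bar w})$. Strict decreases pass through contexts as in
Lemma~\ref{lem:dec}. The remaining moves are (N), and (P$'$) with index map $\id$.
They preserve the left-to-right sequence of free variables of the rewritten
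subterm. So they change no enclosing penalty, and their weak inequalities pass
through contexts too. The value thus never grows, and it drops at each linear step.

In particular, every term reduces to one without $\beta$-redexes: as long as there
is one, make its head plain and fire it.

\emph{Confluence.} Call a morphism \emph{shallow} if it is $(\id;p_i)$ with all
$p_i$ ground. Shallow morphisms are closed under composition, so the free
occurrences in any reduct of $E(\id,s,\id)$ have shallow coercions. Call a term
\emph{settled} if it has no $\beta$-redex, all its coercions are shallow, and the
annotation of each abstraction has index map $\id$.

We show that every such reduct reduces to a settled term. We may assume that it
has no $\beta$-redex. An exponential step at $v$ then changes only $v$ and the
coercion of the variable of which $v$ is an argument. It creates no $\beta$-redex
and does not increase the height of the term. A \emph{sweep} visits the
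abstractions by increasing depth and makes a step at each non-plain one. By the
preceding remarks, it is finite. Each abstraction is plain just after its visit.
The rest of the sweep can only copy, erase or move the occurrences of its
variables, or compose their coercions with shallow morphisms. So after one sweep,
all coercions are shallow.

Now sweep again. For shallow $f$, the tuple $\bar w\cdot f$ keeps every $w_i$ in
its place and only reindexes the variables bound by $w_i$, leaving their coercions
unchanged. Coercions therefore stay shallow, and no occurrence is copied, erased
or moved. Each abstraction keeps the index map $\id$ that it has after its visit,
so the result is settled.

It remains to see that Lemma~\ref{lem:uniq} holds for two settled terms. In its
proof the $p_i,p_i'$ are now ground, so $e_i,e'_i$ are settled, and induction again
gives $p_i\cdot v_i=p'_i\cdot v'_i$. If $p_i=(\alpha;\id)$ and $v_i$ has annotation
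$(\id;n_j)$, then $p_i\cdot v_i$ has annotation $(\alpha;n_j)$ and the same plain
part as $v_i$. So $p_i\cdot v_i$ still determines $p_i$ and $v_i$. Any two reducts
of $E(\id,s,\id)$ thus reduce to the same settled term, and
Proposition~\ref{prop:dict} concludes the proof.
\end{proof}

\end{document}
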